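# Beyond Twin-width: The Full Dichotomy for Monotone CSPs with Few Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonsson, Lagerkvist, de Vlas and Wahlström studied CSPs with $k$ variables over an unbounded ordered domain, where each constraint applies a relation from a finite language $\Gamma$ to monotone functions of the variables. They conjectured that the *connector* polymorphism makes this problem fixed-parameter tractable, and proved it for binary languages. We prove the conjecture for every arity, with running time $2^{O(k\log k)}$ times a polynomial. This completes the FPT/W[1] dichotomy, and we obtain full dichotomies for counting and cost minimization as well.

We then dispense with the finite language. CSPs with $m$ constraints of bounded arity and bounded *projected grid-rank* can be solved in time $2^{O(m)}n^{O(1)}$, where the dependence on $m$ is optimal under ETH. The same parameter determines when first-order model checking is tractable on hereditary classes of ordered, vertex-coloured structures. This carries the model-checking dichotomy of Twin-width IV over to arbitrary arity.

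## 1 Introduction

This paper concerns constraint satisfaction over a large ordered domain, parameterized by the number of variables. Section 1.1 reviews what is known, Section 1.2 states our results, and Section 1.3 gives applications.

### 1.1 Background

Let $D_n=\{0,\dots,n-1\}$ and let $\Gamma$ be a finite set of relations over finite ordered domains. An instance of Monotone-CSP($\Gamma$) has $k$ variables over $D_n$, with $n$ given in unary. Its constraints have the form $R(m_1(x_1),\dots,m_r(x_r))$, where $R\in\Gamma$ and each $m_i$ is non-decreasing. Jonsson et al. [13] introduced the problem because it underlies several algorithms and hardness proofs for graph separation and MinCSP.

They showed that the problem is in P when $\Gamma$ is preserved by min or by max. For the remaining languages they identified the *connector property* and proved W[1]-hardness in its absence. For binary languages with the property, they obtained an FPT algorithm from the theory of ordered twin-width [3]. They conjectured that the restriction on arity is unnecessary [13, Conjecture 1.9]. Even the language consisting of $R_{1/3}=\{100,010,001\}$ was left open. They also proposed projected grid-rank as a width measure for non-binary relations, and left its algorithmic use open.

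The obstacle is that twin-width [4] is defined for binary structures. The recent model-checking theorem of Dreier, Mählmann and Toruńczyk [6] for monadically dependent classes is likewise stated for graphs and binary structures.

### 1.2 Summary of Results

#### 1.2.1 Monotone CSP

Our main result settles the conjecture.

**Theorem 1.1.** *Let $\Gamma$ be a finite constraint language. If $\Gamma$ has the connector property, then Monotone-CSP($\Gamma$) can be solved in time $2^{O(k\log k)}\|I\|^{O(1)}$ on an instance $I$. If $\Gamma$ is preserved by min or by max, the problem is in P. In all other cases it is W[1]-hard.*

The first statement is new, and the other two are from [13]. More precisely, the time is $(2+q/k)^{O(k)}\|I\|^{O(1)}$ when the constraints have $q$ distinct scopes.

The exception for min and max is necessary (Example 2.2). It disappears when we count solutions, or when values have costs and we seek a cheapest solution.

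**Theorem 1.2.** *If $\Gamma$ has the connector property, then the counting and minimum-cost versions of Monotone-CSP($\Gamma$) can be solved within the same time bound. Otherwise, the minimum-cost version is W[1]-hard and the counting version is #W[1]-hard under Turing reductions.*

#### 1.2.2 Projected Grid-rank

Relations definable over a finite language with the connector property have bounded projected grid-rank [13, Section 7.3]. We show that this bound alone suffices for tractability.

**Theorem 1.3.** *Fix $r$ and $d$. Consider CSPs over $D_n$ with $k$ variables and $m$ explicitly listed constraints, each of arity at most $r$ and projected grid-rank at most $d$. Their decision, counting and minimum-cost versions can be solved in time $2^{O(m)}\|I\|^{O(1)}$. Under ETH there is no algorithm with running time $f(k)2^{o(m)}\|I\|^{O(1)}$, even for $r=2$ and $d=3$.*

With one constraint per scope we have $m=O(k^r)$, so the algorithm is FPT in $k$. The method extends to first-order logic.

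**Theorem 1.4.** *Let $\mathcal C$ be a class of finite linearly ordered structures over a finite relational signature of any arity.*

1. *If the relations in $\mathcal C$ have bounded projected grid-rank, then first-order model checking is FPT on $\mathcal C$, also after adding any fixed number of unary predicates.*
2. *Otherwise, $\mathcal C$ is not monadically dependent. If $\mathcal C$ is also closed under induced substructures, then model checking is AW[\*]-hard on its expansions by a fixed number of unary predicates.*

In particular, model checking is FPT on every monadically dependent class of ordered structures. For binary signatures this is due to Bonnet et al. [3].

#### 1.2.3 Methods

We record which pairs of intervals a relation couples, and call these pairs *links*. Links are binary objects whatever the arity of the relation. If they contain no large grid, they guide a contraction sequence. For Theorem 1.1 we remove grids by exchanging thresholds between constraints. For Theorems 1.3 and 1.4 we extract links from indiscernible sequences.

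Several ingredients adapt earlier ideas. Greedy merging based on the Marcus–Tardos theorem [14] comes from Guillemot and Marx [11], and our version follows [3]. Dynamic programming over connected sets of parts appears in [2, 13], and local types along contraction sequences in [9]. Lemma 4.1 generalizes the biclique lemma of [13], which also uses lexicographic Ramsey arguments for projected grids. Indiscernible sequences are central to the work of Braunfeld and Laskowski on monadic dependence [5].

### 1.3 Applications

**Ternary relations.** Suppose any two coordinates of a ternary relation determine the third. Every proper split of its coordinates has a singleton side, and the four corners in Definition 2.1 agree on that side. Hence the relation has the connector property. So Monotone-CSP is FPT for $R_{1/3}$, for ternary parity, and for every fixed Latin square.

**Many-valued logic.** Regular signed formulas over a total order correspond to allowing both non-decreasing and non-increasing maps [13]. Reversing a coordinate preserves the connector property, so our algorithm covers this setting. Together with Lemma 4.4, this shows that the problem is FPT for connector languages and W[1]-hard for all others.

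**Roadmap.** Section 2 contains definitions and tools, and Section 3 develops the algorithm for link systems. Theorems 1.1 and 1.2 are proved in Section 4, Theorem 1.3 in Section 5, and Theorem 1.4 in Section 6. Section 7 discusses what remains open.

## 2 Preliminaries

We write $[r]=\{1,\dots,r\}$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. The *span* of a set is the least interval containing it, and a *box* is a product of intervals. The *scope* of a constraint is its set of variables. Hidden constants and polynomial degrees may depend on the fixed language or class.

### 2.1 Relations

A *split* of $[r]$ is a pair $(A,B)$ of complementary subsets. Given a split, we write tuples as $(u,v)$, with $u$ indexed by $A$ and $v$ by $B$. The *$(A,B)$-matrix* of $R$ on a box has the entry $[(u,v)\in R]$ in row $u$ and column $v$. A tuple is *between* two others if this holds weakly in every coordinate.

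**Definition 2.1** ([13]). A relation $R$ has the *connector property* if, for every split, every $u_1$ between $u_0,u_2$, and every $v_1$ between $v_0,v_2$,
$$(u_0,v_0),\ (u_0,v_2),\ (u_2,v_0),\ (u_2,v_2),\ (u_1,v_1)\in R\quad\Longrightarrow\quad(u_0,v_1)\in R.$$
We call the first four tuples the *corners*. A language has the property if all its relations do.

This spells out the polymorphism of [13]. Coordinates in $A$ use the identity $\mathsf{con}(0,0,1,2,2)=0$, and those in $B$ use $\mathsf{con}(0,2,1,0,2)=1$.

**Example 2.2.** The relation $\{0,1\}^3\setminus\{000\}$ is preserved by max. It lacks the connector property: take $(u_0,u_1,u_2)=(0,1,1)$ and $(v_0,v_1,v_2)=(01,00,10)$.

A *chain* is a sequence of distinct tuples in which each coordinate is strictly increasing, strictly decreasing or constant.

**Definition 2.3** ([13]). The *projected grid-rank* of $R\subseteq D_n^r$ is at least $d$ if there are a split $(A,B)$ and chains $S$ in $D_n^A$ and $T$ in $D_n^B$ with the following property. Each chain can be cut into $d$ consecutive blocks so that all $d^2$ resulting cells of the matrix of $R$ on $S\times T$ have at least $d$ distinct rows and $d$ distinct columns.

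### 2.2 Extremal and Ramsey Tools

We use the following strengthening of the Marcus–Tardos theorem.

**Theorem 2.4** (Geneson [10]). *Let $\Pi$ be obtained from a permutation matrix by doubling every column. There is a constant $c$ such that every $N\times N$ zero-one matrix with more than $cN$ ones has a submatrix with a one wherever $\Pi$ has a one.*

A *subcube of side $h$* of $[H]^q$ is a product of $q$ sets of size $h$. We renumber it as $[h]^q$. An index $\iota\in[q]$ *leads* a function $F$ if $F(z')-F(z)$ has the same non-zero sign whenever $z_\iota<z'_\iota$. For $h\ge2$, at most one index leads $F$. The *order type* of a tuple of integers records all comparisons between its entries.

**Lemma 2.5.** *Fix $q,r,h$ and a finite signature containing $<$. There is an $H$ such that, in any ordered structure on $D_n$, every array $a:[H]^q\to D_n^r$ has a subcube of side $h$ on which:*

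1. *each coordinate $z\mapsto a(z)[l]$ is constant or has a leading index;*
2. *the truth of an atomic formula on $a(z_1)[l_1],\dots,a(z_\rho)[l_\rho]$ depends only on the formula, on $l_1,\dots,l_\rho$, and on the order type of $(z_1,\dots,z_\rho)$ in each of the $q$ indices.*

*Proof.* Both properties pass to subcubes, so we establish them one at a time.

Fishburn and Graham [7] showed that an injective function on a sufficiently large cube is lexicographically monotone on some subcube of prescribed side. In particular, it has a leading index there. Apply this to one coordinate, after breaking ties. We obtain a subcube of side $(h+1)^2$ whose slices along some index have weakly ordered values. If the coordinate is constant on the union of $h$ consecutive slices, keep those slices. Otherwise keep every $(h+1)$-th slice, which makes the order strict. This gives (1).

For (2), let $\rho$ be the maximum arity. Colour each subcube of side $\rho$ by the atomic facts about its entries. The product Ramsey theorem [1, Theorem 11.2.13] gives a subcube of side $h+\rho$ in which all these colours agree. Discard the last $\rho$ values of each index. They serve to pad any $\rho$ remaining points to a subcube of side $\rho$, in a way determined by the order types. ∎

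## 3 Link Systems

This section contains the algorithmic framework for all our results. Give each variable $x\in V$ its own copy $\Omega_x$ of $D_n$, called a *segment*. Concatenate the segments into one ordered set $\Omega$.

A *link* is a pair $(U,U')$ of intervals, each with at least two elements. A family of links is *$g$-free* if there are no intervals $I_1<\dots<I_g$ and $J_1<\dots<J_g$ such that, for all $i,j$, some link has $U\subseteq I_i$ and $U'\subseteq J_j$.

A *link system* is a list of $g$-free families that is closed under exchanging $U$ and $U'$. Each family runs from one segment to one segment, possibly the same. Let $\mu_x$ be the number of families starting in $\Omega_x$, and put $M=\sum_x\mu_x$. Intervals $I$ and $J$ are *linked* if some link has $U\subseteq I$ and $U'\subseteq J$.

### 3.1 Contraction Sequences

Let $P$ be a partition of the segments into intervals, called *parts*. For an interval $I$, let $\deg_P(I)$ be the least number of parts needed to meet $U'$ for every link $(U,U')$ with $U\subseteq I$. Since the sets $U'$ are intervals, this number can be computed greedily. It equals the largest number of such links whose sets $U'$ meet pairwise disjoint sets of parts. In particular, at most $\deg_P(I)$ parts are linked to $I$.

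**Lemma 3.1.** *There is a constant $c=c(g)$ for which we can compute, in polynomial time, partitions $P_1,\dots,P_T$ with the following properties. The first consists of singletons and the last of segments. Each step merges two consecutive parts. Every $I\in P_t$ inside $\Omega_x$ satisfies $\deg_{P_t}(I)\le c\mu_x$.*

*Proof.* Singletons have degree zero, and merging parts never increases the degree of a fixed interval. It therefore suffices to find two consecutive parts whose union satisfies the bound.

Choose a segment $\Omega_x$ with the largest number $N\ge2$ of parts. Form $\lfloor N/2\rfloor$ disjoint pairs of consecutive parts, and let $\mathcal I$ be the set of their unions. Fix a family $\Lambda$ from $\Omega_x$ to $\Omega_y$, and write $\deg^\Lambda$ for the degree with respect to $\Lambda$ alone.

Build a matrix with rows $\mathcal I$ and a column for each part of $\Omega_y$. For each $I\in\mathcal I$, choose $\deg^\Lambda(I)$ links starting in $I$ whose sets $U'$ meet disjoint sets of parts. In row $I$, put a one at the first part met by each $U'$. Then the span of any two columns with ones in row $I$ contains some chosen $U'$.

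Take a $g^2\times g^2$ permutation matrix with a one in each cell of its regular $g\times g$ division, and double its columns. An occurrence of this pattern would contradict the $g$-freeness of $\Lambda$. Our matrix has at most $N$ rows and $N$ columns, so Theorem 2.4 gives $\sum_{I\in\mathcal I}\deg^\Lambda(I)\le c'N$.

Summing over the $\mu_x$ families and using $|\mathcal I|\ge N/3$, we find an $I$ of degree at most $3c'\mu_x$. ∎

**Lemma 3.2.** *For every $t$ and $I\in P_t$, the parts not linked to $I$ can be grouped in polynomial time into at most $2\deg_{P_t}(I)+1$ intervals, called the gaps of $I$ at time $t$, such that:*

1. *no gap of $I$ is linked to $I$;*
2. *if $I'\in P_{t-1}$ and $I'\subseteq I$, then every gap of $I$ at time $t$ lies in a gap of $I'$ at time $t-1$.*

*Proof.* Proceed by decreasing $t$. For $t=T$, start with the partition $P_T$. For $t<T$, start with the gaps of the part of $P_{t+1}$ containing $I$, together with the parts of $P_t$ outside those gaps.

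Repeatedly unite two consecutive members whose union is not linked to $I$. The final members not linked to $I$ are its gaps, and all other members are single parts. Any two consecutive members now have a union linked to $I$. Hence there are at most $2\deg_{P_t}(I)+1$ members. ∎

### 3.2 Dynamic Programming

A link system *$\Delta$-separates* a constraint if the following holds for every split $(X,Y)$ of its scope and every box with sides $B_x\subseteq\Omega_x$. If no $B_x$ with $x\in X$ is linked to a $B_y$ with $y\in Y$, then the $(X,Y)$-matrix of the constraint on the box has at most $\Delta$ distinct non-zero rows.

**Proposition 3.3.** *Fix $g$ and $r$. Suppose we are given a CSP with $k$ variables and $m$ constraints of arity at most $r$, and a link system with $M$ families that $\Delta$-separates every constraint. Then the counting and minimum-cost problems can be solved in time $(2+M/k)^{O(k)}\Delta^{O(m)}$ times a polynomial.*

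*Proof.* Give each value of each variable a weight in a commutative semiring, and each assignment the product of its weights. We compute the total weight of the solutions. The semirings $(+,\times)$ and $(\min,+)$ give the two problems.

**States.** A *state at time $t$* consists of a non-empty set $X\subseteq V$ and a box $B=\prod_{x\in V}B_x$, with $B_x\subseteq\Omega_x$, such that:

- the sides $B_x$ for $x\in X$ are parts of $P_t$, and they form a connected graph under linking;
- for $y\notin X$, the side $B_y$ is a non-empty intersection of $\Omega_y$ with one gap of each $B_x$, $x\in X$.

To count states, choose one side indexed by $X$ and discover the others by breadth-first search. Each discovered part in $\Omega_x$ has at most $c\mu_x$ neighbours. The search is thus described by a binary string of length $cM$ with at most $k$ ones. The endpoints of the segments and of the relevant gaps cut $\Omega$ into $O(k+M)$ intervals, and the remaining sides are at most $k$ of these. Since an $N$-set with $N\ge k$ has at most $(eN/k)^k$ subsets of size at most $k$, there are $kn(2+M/k)^{O(k)}$ states at each time.

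**Tables.** Let $a$ be an assignment to $X$ within $B$. Each constraint meeting $X$ has a matrix on $B$, with rows indexed by its variables in $X$. The *signature* of $a$ lists the rows that $a$ selects in these matrices. It can be computed in polynomial time. Call $a$ *alive* if none of these rows is zero.

The table of the state stores, for each signature of an alive assignment, one representative and the total weight of all assignments with that signature. If $m_X$ constraints meet $X$, separation bounds the number of entries by $\Delta^{m_X}$. At time $1$ there is only one assignment, so the table is immediate.

**Transitions.** Let $(X,B)$ be a state at time $t>1$. Undoing the last merge on the sides indexed by $X$ divides $B$ into at most two boxes. Let $B'$ be one of them, and let $X_1,\dots,X_p$ be the components of $X$ under linking of the sides of $B'$.

For each $i$ there is a state $(X_i,B^i)$ at time $t-1$ such that $B^i\supseteq B'$ and the two boxes agree on $X_i$. Indeed, a side indexed by $X\setminus X_i$ is a part not linked to any side indexed by $X_i$, so it lies in a gap of each. A side indexed by $V\setminus X$ lies in such gaps by Lemma 3.2(2).

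Write an assignment to $X$ within $B'$ as $a=(a_1,\dots,a_p)$. If some $a_i$ is not alive, then neither is $a$. Replacing $a_i$ by an assignment with the same signature in $(X_i,B^i)$ changes the truth value of no constraint, whatever values the other variables take in $B'$. Hence the signatures of the $a_i$ determine that of $a$.

We therefore try every combination of one entry from each of the $p$ tables. We compute the new signature from the representatives and, if it is alive, add the product of the weights to its entry. Each constraint meets at most $r$ components, so there are at most $\Delta^{rm}$ combinations.

We compute the tables recursively with memoization. Finally, we apply the combination step to the components of $V$ in the box of all segments at time $T$. There the alive assignments are exactly the solutions. ∎

## 4 Monotone Maps

We now construct a link system with $\Delta=1$ for any language with the connector property. We first reduce to Boolean relations, then remove grids from the instance, and finally prove the matching hardness results.

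### 4.1 Consequences of the Connector Property

**Lemma 4.1.** *Let $R$ have the connector property and contain the four corners $(u_\alpha,v_\beta)$, $\alpha,\beta\in\{0,2\}$. Let $u,u'$ be between $u_0,u_2$, and let $v,v'$ be between $v_0,v_2$. If $(u,v),(u',v')\in R$, then $(u,v')\in R$.*

*Proof.* Definition 2.1 allows us to exchange the indices $0$ and $2$, and to exchange the two sides of the split. It therefore gives $(u,v_0),(u,v_2),(u_2,v')\in R$. Apply it once more to the triples $(u,u_2,u_2)$ and $(v_0,v',v_2)$. ∎

For $R\subseteq D_d^r$, where we may assume $d\ge2$, define a Boolean relation $R^\flat$ by encoding each tuple $t\in R$ with the bits $[t[i]\ge a]$, for $i\in[r]$ and $0<a<d$.

**Lemma 4.2.** *If $R$ has the connector property, then so does $R^\flat$.*

*Proof.* Take five tuples of $R^\flat$ as in Definition 2.1, for a split $(A,B)$ of the bits. Decode them as $t_{00},t_{02},t_{20},t_{22},t_{11}\in R$. Call a bit *moving* if it differs between $u_0$ and $u_2$, or between $v_0$ and $v_2$. Every other bit is the same in all five tuples.

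No coordinate $i$ has moving bits in both $A$ and $B$. Otherwise the corners would realize all four combinations of two threshold bits of one number, which is impossible. Let $A'$ consist of the coordinates with a moving bit in $A$, and let $B'$ be its complement.

On $A'$ we have $t_{00}=t_{02}$ and $t_{20}=t_{22}$. On $B'$ we have $t_{00}=t_{20}$ and $t_{02}=t_{22}$. Moreover $t_{11}$ is between $t_{00}$ and $t_{22}$, because this holds for every threshold bit. So $R$ contains the tuple that agrees with $t_{00}$ on $A'$ and with $t_{11}$ on $B'$. Its encoding is $(u_0,v_1)$. ∎

For a non-decreasing map $m$, the bit $[m(x)\ge a]$ equals $[x\ge p]$ for some $p\in\{0,\dots,n\}$. We may thus assume that every constraint has the form
$$R([x_1\ge p_1],\dots,[x_s\ge p_s]),$$
where $R$ is Boolean and has the connector property. Variables may repeat.

### 4.2 Uncrossing

A *bundle* consists of all constraints with the same $R$ and the same tuple $(x_1,\dots,x_s)$. We identify it with the multiset $Q$ of its threshold vectors $p$. For distinct $e,e'\in[s]$, define a family of links from $\Omega_{x_e}$ to $\Omega_{x_{e'}}$ by
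$$\Lambda_{e,e'}(Q)=\bigl\{(\{p_e-1,p_e\},\{p_{e'}-1,p_{e'}\}) : p\in Q,\ 0<p_e,p_{e'}<n\bigr\}.$$

**Lemma 4.3.** *There is a constant $g=g(s)$ such that any bundle can be replaced, in polynomial time, by one with the same satisfying assignments for which every $\Lambda_{e,e'}$ is $g$-free.*

*Proof.* A *swap* along a split $(A,B)$ replaces $p,p'\in Q$ by $(p_A,p'_B)$ and $(p'_A,p_B)$. It is *safe* if it preserves the set of assignments satisfying the bundle. Safety can be tested by trying all of the at most $n^s$ assignments. Put
$$N_A(p)=\sum_{l\in A}p_l(n+1)^l,\qquad \Phi(Q)=\sum_{p\in Q}N_{[s]}(p)^2.$$
A swap changes $\Phi$ by
$$-2\bigl(N_A(p)-N_A(p')\bigr)\bigl(N_B(p)-N_B(p')\bigr).\tag{1}$$
Perform safe swaps that decrease $\Phi$ for as long as possible. Since $\Phi$ is a non-negative integer bounded by $|Q|(n+1)^{2s+2}$, this takes polynomial time.

Suppose that some $\Lambda_{e,e'}$ is then not $g$-free. For large enough $g$, Lemma 2.5(1) gives vectors $p(i,j)\in Q$, for $i,j\in[2s+2]$, in which every coordinate is constant or led by $i$ or by $j$. Here $i$ leads $e$ and $j$ leads $e'$. Let $A$ be the set of coordinates led by $i$, and let $B$ be its complement. Call the four vectors with $i,j\in\{s+1,s+2\}$ *central*.

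We claim that swapping two central vectors along $(A,B)$ is safe. Fix an assignment that satisfies the non-central constraints of the array, and consider the bit vectors it produces at the positions $(i,j)$. A bit in $A$ is monotone from row to row, and it is non-constant along at most one row. Hence one of the first $s$ rows has a constant $A$-part $u_0$, and one of the last $s$ rows has a constant $A$-part $u_2$. Likewise, one of the first $s$ columns and one of the last $s$ columns have constant $B$-parts $v_0$ and $v_2$.

The four intersections of these rows and columns show that all corners lie in $R$. At each central position, the $A$-part is between $u_0,u_2$ and the $B$-part is between $v_0,v_2$. By Lemma 4.1, the assignment satisfies two central constraints if and only if it satisfies their swapped versions. This proves the claim.

Finally, $N_A$ is led by $i$ and $N_B$ is led by $j$, since each is governed by its highest non-constant coordinate. The two diagonal pairs of central vectors therefore give opposite non-zero signs in (1). One of these safe swaps decreases $\Phi$, a contradiction. ∎

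*Proof of the upper bounds in Theorems 1.1 and 1.2.* Apply Lemma 4.3 to every bundle, and regard each bundle as one constraint. The families $\Lambda_{e,e'}$ form a link system.

Consider a split $(X,Y)$ of a bundle's scope and a box with no linked sides across the split. The bit $[x\ge p]$ varies on an interval only if the interval contains $\{p-1,p\}$. Hence, on this box, each member of the bundle depends only on $X$ or only on $Y$. Their conjunction is a Cartesian product, so its matrix has at most one distinct non-zero row.

Proposition 3.3 now applies with $\Delta=1$ and $M=O(q)$, where $q$ is the number of scopes. As $q=k^{O(1)}$, the time is $2^{O(k\log k)}\|I\|^{O(1)}$. ∎

### 4.3 Hardness

The next reduction is that of [13], following Marx and Razgon [15]. We include it because we need it to preserve the number of solutions.

**Lemma 4.4.** *Suppose $\Gamma$ lacks the connector property and non-increasing maps are also allowed. Then Multicoloured Clique has a parsimonious FPT-reduction to the resulting CSP.*

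*Proof.* Take a violation of Definition 2.1, and let $S(\alpha,\beta)$ mean $(u_\alpha,v_\beta)\in R$, for $\alpha,\beta\in D_3$. This is a constraint of the allowed kind. The conjunction
$$S(\alpha,\beta)\wedge S(2-\alpha,\beta)\wedge S(\beta,\alpha)\wedge S(2-\beta,\alpha)$$
defines $\{00,02,11,20,22\}$. Composing with monotone maps, we can express $x\in I\Leftrightarrow y\in J$ for any intervals $I,J$, including empty ones.

Given a coloured graph $G$, take a variable $x_{ij}$ for each ordered pair of distinct colours, with domain $V(G)^2$ ordered lexicographically. Forbid every value of $x_{ij}$ that is not an edge from colour $i$ to colour $j$. Require $x_{ij}$ and $x_{ij'}$ to have the same first entry, and require $x_{ij}=(u,v)\Leftrightarrow x_{ji}=(v,u)$. Each condition is a conjunction of interval equivalences, and solutions correspond bijectively to multicoloured cliques. ∎

*Completion of the proofs of Theorems 1.1 and 1.2.* The polynomial cases are shown in [13, Section 6.1]. Suppose $\Gamma$ lacks the connector property. Then it is not preserved by both min and max. Otherwise it would be preserved by the median, and $(u_0,v_1)$ is the median of $(u_0,v_0)$, $(u_0,v_2)$ and $(u_1,v_1)$. Reversing all orders if necessary, assume that $t,t'\in R$ but $\max(t,t')\notin R$, for some $R\in\Gamma$.

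Let the coordinates with $t[l]>t'[l]$ read one Boolean argument, and let the others read a second. In each coordinate, map $0$ to the smaller and $1$ to the larger of $t[l],t'[l]$. This defines a relation $N$ that contains $01$ and $10$ but not $11$. It contains $00$ exactly when $\min(t,t')\in R$.

Start from the instance of Lemma 4.4 and add a variable $\bar x$ for each $x$. Replace each non-increasing map $m(x)$ by the non-decreasing map $m(n-1-\bar x)$. It remains to enforce $x+\bar x=n-1$.

If $\Gamma$ is not preserved by min either, the dual construction excludes $00$, so we can define $\{01,10\}$. Imposing this relation on $([x\ge a],[\bar x\ge n-a])$ for all $0<a<n$ enforces the equation. This gives hardness for all three problems.

If $\Gamma$ is preserved by min, then $N=\{00,01,10\}$. Applied to threshold bits, it expresses both $x+\bar x\le n-1$ and $x+\bar x\le n-2$. For the minimum-cost problem, impose the first inequality and give each value $z$ the cost $n-1-z$. Each pair then costs at least $n-1$, with equality exactly when $x+\bar x=n-1$. For counting, expand
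$$\prod_x[x+\bar x=n-1]=\prod_x\bigl([x+\bar x\le n-1]-[x+\bar x\le n-2]\bigr).$$
The number of terms depends only on the parameter, and each term needs one oracle call. Counting cliques is #W[1]-hard [8], which finishes the proof. ∎

## 5 Bounded Projected Grid-rank

A general relation comes with no thresholds to uncross. We obtain its links from sequences on which it behaves uniformly. We show that these links separate the relation, and that a large grid of them forces large projected grid-rank.

### 5.1 Threads

Let $R\subseteq D_n^r$ and $L\ge r$. A *thread* of length $L$ is a sequence $a_1,\dots,a_L\in D_n^r$ for which
$$\varphi(t_1,\dots,t_r)=[(a_{t_1}[1],\dots,a_{t_r}[r])\in R]$$
depends only on the order type of $(t_1,\dots,t_r)$. We call $\varphi$ its *pattern* and extend it to $\mathbb Z^r$ by order type.

A set $A\subseteq[r]$ is *trivial* if $\varphi(t)$ is determined by the order types of $t$ on $A$ and on its complement. The pattern *ties* distinct coordinates $e,e'$ if every trivial set contains both or neither.

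**Lemma 5.1.** *If $A$ is not trivial, then $\varphi$ ties some $e\in A$ to some $e'\notin A$.*

*Proof.* Trivial sets are closed under complement. We show that they are closed under intersection. Let $A_1,A_2$ be trivial and let $t\in\mathbb Z^r$. Subtract a large number from the entries in $A_1$, and then a much larger number from those in $A_2$. Neither step changes $\varphi(t)$. The four regions determined by $A_1,A_2$ now appear in a fixed order, each with its original order type. Thus $\varphi(t)$ depends only on these four order types, and $A_1\cap A_2$ is trivial.

The trivial sets therefore form a Boolean algebra. A set outside this algebra splits one of its atoms, and any two coordinates of an atom are tied. ∎

Let $\Lambda^L_{e,e'}(R)$ consist of the pairs
$$\bigl(\operatorname{span}\{a_t[e]:t\in[L]\},\ \operatorname{span}\{a_t[e']:t\in[L]\}\bigr),$$
taken over all threads of length $L$ whose pattern ties $e$ and $e'$. If a coordinate is constant along a thread, it forms a trivial singleton and is tied to nothing. So these pairs are links. For fixed $L$ they can be listed in polynomial time.

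**Lemma 5.2.** *There is a $\Delta=\Delta(r,L)$ with the following property. If the $(A,B)$-matrix of $R$ on a box has more than $\Delta$ distinct rows, with $A,B\neq\emptyset$, then the box contains a thread of length $L$ that ties some $e\in A$ to some $e'\in B$.*

*Proof.* Start with $2^H$ distinct rows. At step $t$, choose a column $v_t$ on which the remaining rows disagree. Choose a row $u_t$ from a smallest of the two classes, and keep the other class. After $H$ steps we have
$$[(u_t,v_t)\in R]\ne[(u_{t'},v_t)\in R]\qquad\text{for all }t<t'.$$
For large $H$, Lemma 2.5(2) gives a subsequence of the tuples $(u_t,v_t)$ that is a thread of length $L$. Its pattern changes when the indices in $A$ move together from being equal to those in $B$ to being above them. So $A$ is not trivial, and Lemma 5.1 applies. ∎

**Lemma 5.3.** *Fix $h\ge r\ge2$ and a finite signature. For large enough $L$ the following holds for every $r$-ary relation $R$ of an ordered structure. If $\Lambda^L_{e,e'}(R)$ is not $L$-free, then there is an array $a:[h]^3\to D_n^r$ with both properties of Lemma 2.5 such that:*

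- *coordinate $e$ is increasing in, and led by, the first index;*
- *coordinate $e'$ is increasing in, and led by, the second index;*
- *all sequences $a(i,j,\cdot)$ are threads with a common pattern $\varphi$ that ties $e$ and $e'$.*

*Proof.* Let $a(i,j,\cdot)$ be a thread supplying the link in cell $(i,j)$ of the $L\times L$ grid, and apply Lemma 2.5. The shortened threads keep their patterns because $h\ge r$. These patterns coincide by property (2). ∎

**Lemma 5.4.** *For all $r,d$ there is an $L$ such that, if an $r$-ary relation $R$ has projected grid-rank less than $d$, then every $\Lambda^L_{e,e'}(R)$ is $L$-free.*

*Proof.* Otherwise, take the array of Lemma 5.3 with $h=rd^3$. Let $A$ be the set of coordinates led by the first index, and let $B$ be its complement. Then $e\in A$ and $e'\in B$, so $A$ is not trivial. Choose $\tau,\tau'\in[r]^r$ with the same order type on $A$, the same order type on $B$, and $\varphi(\tau)\ne\varphi(\tau')$.

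For $\xi=(p,q,u)\in[d]^3$, let $i(\xi)$ and $j(\xi)$ be the lexicographic ranks of $(p,q,u)$ and $(q,p,u)$, respectively. For $\theta\in\{\tau,\tau'\}$, define tuples $b_\xi$ by
$$b_\xi[l]=a\bigl(i(\xi),\ j(\xi),\ r(j(\xi)-1)+\theta_l\bigr)[l].$$
Their $A$-parts, sorted by $i(\xi)$, form a chain. Their $B$-parts, sorted by $j(\xi)$, also form a chain. Indeed, every non-constant coordinate in $B$ is led by the second or third index, and both increase with $j(\xi)$. Cut the first chain into blocks according to $p$, and the second according to $q$.

In cell $(p,q)$, consider the $d\times d$ submatrix whose rows and columns come from the triples $(p,q,u)$, $u\in[d]$. Its diagonal entries equal $\varphi(\theta)$. For an entry above the diagonal, the array indices used on $A$ are smaller than those used on $B$ in all three directions. The order types within $A$ and within $B$ do not depend on the choice of $\theta$. By Lemma 2.5(2), all these entries have one value $\alpha$, which is independent of $p$, $q$ and $\theta$.

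Choose $\theta$ with $\varphi(\theta)\ne\alpha$. Then every such submatrix has $d$ distinct rows and $d$ distinct columns. So $R$ has projected grid-rank at least $d$, a contradiction. ∎

### 5.2 The Algorithm

*Proof of Theorem 1.3.* Choose $L$ by Lemma 5.4, applied with $d+1$ and large enough for all arities up to $r$. For each constraint $R(x_1,\dots,x_s)$ and all $e\ne e'$, place a copy of $\Lambda^L_{e,e'}(R)$ from $\Omega_{x_e}$ to $\Omega_{x_{e'}}$. This is a link system with $M=O(m)$.

By Lemma 5.2, it $\Delta$-separates every constraint for a constant $\Delta$. Repeated variables only restrict the matrix to some of its rows and columns. Unconstrained variables can be treated separately, so we may assume $k\le rm$. Proposition 3.3 now gives the time $2^{O(m)}\|I\|^{O(1)}$.

For the lower bound, ETH gives a $\delta>0$ such that 3-colouring graphs with $m$ edges cannot be done in time $O(2^{\delta m})$ [12]. Divide the at most $2m$ non-isolated vertices evenly into $k$ groups. Let one variable encode the colouring of each group, so that $n=3^{\lceil 2m/k\rceil}$ suffices. Each edge becomes a constraint comparing one ternary digit of each of its arguments. Its matrix has at most three distinct rows and columns, so its projected grid-rank is at most $3$. For a sufficiently large constant $k$, an $f(k)2^{o(m)}\|I\|^{O(1)}$ algorithm would run in time $O(2^{\delta m})$. ∎

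## 6 First-order Model Checking

We now prove Theorem 1.4. The upper bound adapts the local types of [9] to link systems. The lower bound uses the array of Lemma 5.3 to encode permutations.

### 6.1 Tractability

Unary relations and the order have projected grid-rank at most $1$, so we treat them like the other relations. Equality can be expressed using the order. Use a single segment $D_n$ and the families $\Lambda^L_{e,e'}(R)$ of all relations $R$. By Lemmas 5.4 and 3.1, we obtain partitions $P_1,\dots,P_T$ in which every part has bounded degree.

Let $\operatorname{dist}_t(a,b)$ be the distance between the parts containing $a$ and $b$ in the graph of linked parts of $P_t$. For tuples, take the minimum over their entries. Distances do not increase with $t$. Let $\operatorname{Far}_t(u)$ be the set of elements at distance greater than $1$ from the tuple $u$.

For a relation $R$, a split $(A,B)$ with $A\neq\emptyset$, and $u\in D_n^A$, the *profile* of $u$ is
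$$\{v\in\operatorname{Far}_t(u)^B:(u,v)\in R\}.$$
When $B=\emptyset$, this records whether $u\in R$. By Lemma 3.2, $\operatorname{Far}_t(u)$ is covered by boundedly many intervals that are not linked to any part meeting $u$. By Lemma 5.2, only boundedly many profiles are possible once the parts of $u$ are fixed.

The type $\operatorname{tp}^0_t(\bar a)$ records the part of each entry of $\bar a$ and the profiles of all tuples formed from its entries. For $q>0$, put
$$\operatorname{tp}^q_t(\bar a)=\Bigl(\operatorname{tp}^{q-1}_t(\bar a),\ \{\operatorname{tp}^{q-1}_t(\bar ab):\operatorname{dist}_t(\bar a,b)\le2^{q-1}\}\Bigr).$$
By induction, once the parts of $\bar a$ are fixed, the number of possible types is bounded in terms of $q$ and $|\bar a|$. Each type has a description of size $f(q,|\bar a|)n^{O(1)}$. In the next two lemmas, "computable" means computable in time of this form.

**Lemma 6.1.** *If $\operatorname{dist}_t(\bar a,\bar b)>2^q$, then $\operatorname{tp}^q_t(\bar a\bar b)$ is computable from $\operatorname{tp}^q_t(\bar a)$ and $\operatorname{tp}^q_t(\bar b)$.*

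*Proof.* For $q=0$, we need the profile of each tuple $(u,u')$ with $u$ drawn from $\bar a$ and $u'$ from $\bar b$. By exhaustive search, find $w$ and $w'$ with the same parts and profiles as $u$ and $u'$, respectively. For every $v$ with entries in $\operatorname{Far}_t(uu')$,
$$(u,u',v)\in R\iff(w,u',v)\in R\iff(w,w',v)\in R.$$
So we may compute the profile of $(w,w')$ instead.

For $q>0$, an element $c$ within distance $2^{q-1}$ of $\bar a$ satisfies $\operatorname{dist}_t(\bar ac,\bar b)>2^{q-1}$. Apply induction to $\bar ac$ and $\bar b$. Elements near $\bar b$ are symmetric. ∎

**Lemma 6.2.** *Given $\operatorname{tp}^q_t(b)$ for all single elements $b$, the type $\operatorname{tp}^q_{t+1}(\bar a)$ is computable from $\operatorname{tp}^q_t(\bar a)$.*

*Proof.* For $q=0$, update the parts and restrict the profiles to the smaller far sets.

For $q>0$, consider the elements $b$ with $\operatorname{dist}_{t+1}(\bar a,b)\le2^{q-1}$. They lie in boundedly many known parts. If $\operatorname{dist}_t(\bar a,b)\le2^{q-1}$, then $\operatorname{tp}^{q-1}_t(\bar ab)$ is already listed in $\operatorname{tp}^q_t(\bar a)$. Otherwise Lemma 6.1 computes it from the types of $\bar a$ and $b$. We obtain boundedly many distinct types. Update each of them, and $\operatorname{tp}^{q-1}_t(\bar a)$, by induction. ∎

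*Proof of Theorem 1.4(1).* At time $1$ no parts are linked, so the types of all elements can be computed directly. Lemma 6.2 updates them up to time $T$. At that time all distances are zero, so the quantification implicit in the types ranges over the whole structure. The types therefore decide every sentence of quantifier rank at most $q+1$. ∎

### 6.2 Hardness

*Proof of Theorem 1.4(2).* Let the $r$-ary relation $R$ have unbounded projected grid-rank in $\mathcal C$. Fix $L$ and take chains as in Definition 2.3 with $d$ very large. By Lemma 5.2, the box spanned by each cell contains a thread of length $L$ tying some $e\in A$ to some $e'\in B$. By Ramsey's theorem, the same pair $e,e'$ works on an $L\times L$ subgrid. These two coordinates are non-constant, and hence strictly monotone, along their chains. So $\Lambda^L_{e,e'}(R)$ is not $L$-free.

Lemma 5.3 now gives arbitrarily large arrays in structures of $\mathcal C$. There are finitely many possibilities for $e$, $e'$ and the dependence on order types in Lemma 2.5(2). Fix one that occurs for arbitrarily large $h$, and hence for all $h$. From this finite description, the substructure induced by an array of side $h$ can be built in time polynomial in $h$. It belongs to $\mathcal C$ if $\mathcal C$ is hereditary.

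Given a permutation $\pi$ of $[N]$, take $h=rN$. For $\xi\in[N]$ and $\theta\in[r]$, put
$$b(\xi,\theta)=a\bigl(\xi,\ \pi(\xi),\ r(\xi-1)+\theta\bigr).$$
Add the $r^2$ unary predicates $C_{l,\theta}=\{b(\xi,\theta)[l]:\xi\in[N]\}$.

If coordinate $l$ is not constant, it has a leading index. The sets $\{b(\xi,\theta)[l]:\theta\in[r]\}$ for different $\xi$ then have disjoint spans, and all are ordered internally in the same way. So $b(\xi,\theta)[l]$ is first-order definable from $b(\xi,1)[l]$: it is either that element, or the nearest member of $C_{l,\theta}$ on a fixed side of it. For constant $l$ the two elements are equal.

Consequently, given elements $x_l=b(\xi_l,1)[l]\in C_{l,1}$ for $l\in[r]$, first-order formulas can evaluate
$$\psi(\theta_1,\dots,\theta_r)=\bigl[(b(\xi_1,\theta_1)[1],\dots,b(\xi_r,\theta_r)[r])\in R\bigr].$$
By Lemma 2.5(2), $\psi$ depends only on the order types of $\theta$ within the sets of coordinates that share the same $\xi_l$. Thus $\psi$ can tie $e$ and $e'$ only if $\xi_e=\xi_{e'}$. Conversely, if all $\xi_l$ are equal, then $\psi=\varphi$, which ties them.

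Let $\lambda(x,y)$ state that there are $x_l\in C_{l,1}$, with $x_e=x$ and $x_{e'}=y$, for which $\psi$ ties $e$ and $e'$. This is a fixed first-order formula. It matches $b(\xi,1)[e]$ with $b(\xi,1)[e']$ for every $\xi$, and holds for no other pair. The set $C_{e,1}$ is ordered by $\xi$ and $C_{e',1}$ by $\pi(\xi)$, so $\lambda$ defines $\pi$ as an ordered matching. Ordered matchings interpret all graphs, and model checking on them is AW[\*]-hard [3]. Both assertions follow. ∎

## 7 Discussion

The connector property, together with min and max, accounts for all FPT cases of Monotone-CSP (assuming FPT $\ne$ W[1]). Projected grid-rank supports algorithms in every arity, because the interactions it controls can be recorded by pairs of intervals. Three questions remain.

**The dependence on $k$.** Our bound is $2^{O(k)}\|I\|^{O(1)}$ for instances with $O(k)$ scopes. Under ETH this is optimal for $R_{1/3}$, already when $n=2$, since the problem then contains sparse positive 1-in-3-SAT. For arbitrary instances we have not closed the gap between $2^{\Omega(k)}$ and $2^{O(k\log k)}$.

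**The polynomial factor.** Its degree depends on the language or class. In Section 5 it is very large, because we list threads exhaustively. Can the degree be made to depend on the arity alone?

**Uncoloured structures.** The lower bound in Theorem 1.4 uses unary predicates. For binary signatures they can be avoided [3], and we have not shown this for higher arity.
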